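\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\minor}{\preccurlyeq}
\DeclareMathOperator{\cl}{cl}

\title{{\bf Clique minors in highly connected graphs:\\ the Erd\H{o}s-P\'osa property\\ without the structure theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Diestel, Kawarabayashi and Wollan showed that if a $(k(p-3)+14p+14)$-connected graph has no $k$ disjoint $K_p$ minors, then all its $K_p$ minors can be met by a number of vertices bounded in terms of $p$ and~$k$. We give a short proof, with the same connectivity bound. It replaces the graph minor structure theorem by a degree count in the matroid of a tangle, and involves neither surfaces nor vortices.
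\end{abstract}

\section{Introduction}

A class of graphs has the \emph{Erd\H{o}s-P\'osa property} if, in every graph, the number of vertices needed to meet all subgraphs from the class is bounded in terms of the maximum number of disjoint such subgraphs. Erd\H{o}s and P\'osa~\cite{EP} proved this for cycles. By a theorem of Robertson and Seymour~\cite{RS5}, the graphs containing a fixed graph $H$ as a minor have the property precisely when $H$ is planar. It therefore fails for $K_p$ minors once $p\ge5$. Diestel, Kawarabayashi and Wollan~\cite{DKW} showed that it is restored by high connectivity, and our aim is to give a simpler proof of their result.

\begin{Theorem}[\cite{DKW}]\label{thm:main}
For all $p,k\in\N$ there is a number $f(p,k)$ with the following property. If $G$ is $(k(p-3)+14p+14)$-connected and does not have $k$ disjoint $K_p$ minors, then $G-X$ has no $K_p$ minor for some set $X$ of at most $f(p,k)$ vertices.
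\end{Theorem}

They also showed that, for fixed $p\ge 5$, the connectivity bound can be lowered by at most an additive constant. We shall not revisit that construction.

The proof in~\cite{DKW}, like the earlier work of B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM} on complete bipartite minors, rests on the graph minor structure theorem~\cite{RS17}. It uses a refined version with linked vortices~\cite{DKMW}, cleans a wall in the surface, reroutes linkages through concentric cycles, and then analyses a vortex. None of this is needed below. The deepest result we use is the grid theorem, in the rooted form that Marx, Seymour and Wollan~\cite{MSW} derived from it. Besides this we use basic facts about tangles~\cite{RS10}, the separator theorem of~\cite{AST}, the theorems of Menger and Ramsey, and two density theorems~\cite{Mader,TW} that are also used in~\cite{DKW}.

Several ideas are borrowed. From~\cite{DKW} we keep the case distinction by tree-width and the two sources of clique minors: connected sets with $k(p-3)$ common neighbours, and $(p+1)$-linked subgraphs, one for each edge of the desired minor. Lemmas~\ref{lem:pack} and~\ref{lem:local} together are a variant of a packing theorem for free sets due to Marx and Wollan~\cite[Theorem~3.3]{MW}, which goes back to~\cite{RS23} and was applied to subdivisions by Liu and Thomas~\cite{LT}. Lemma~\ref{lem:small} is a separator recursion in the manner of Lipton and Tarjan~\cite{LiptonTarjan}, and small dense subgraphs have been used to build clique minors before, for instance in~\cite{NPS}. Erginsoy~\cite{Erg} has recently combined packing in a tangle with a degree count to study $K_7$ minors, but does so within the structure theorem. Our contribution is the argument of Section~\ref{sec:final}, which shows directly that one of the two sources must be present.

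Our graphs are finite and simple, and undefined terms are as in~\cite{Diestel}. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of~$G$. A \emph{model} of $H$ in $G$ consists of disjoint connected vertex sets, its \emph{branch sets}, one for each vertex of~$H$, such that adjacent vertices of $H$ have adjacent branch sets. If there is such a model we write $H\minor G$. The union of $k$ disjoint copies of $K_p$ is denoted by~$kK_p$. We assume that $p,k\ge1$, the theorem being vacuous otherwise.

Section~\ref{sec:reduction} reduces the theorem to graphs of large tree-width. Section~\ref{sec:tangles} collects what we need about tangles and ends with an outline of the remaining proof. Sections~\ref{sec:switch} to~\ref{sec:build} supply its ingredients, which are put together in Section~\ref{sec:final}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

When the tree-width is bounded, a standard argument from~\cite{RS5} applies, regardless of the connectivity.

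\begin{Lemma}\label{lem:smalltw}
If $G$ has tree-width less than $w$ and $kK_p\not\minor G$, then some set of at most $(k-1)w$ vertices meets every model of $K_p$ in~$G$.
\end{Lemma}

\begin{proof}
We use induction on~$k$. We may assume that $K_p\minor G$, so $k\ge 2$. Take a tree-decomposition with parts $V_t$ of size at most~$w$, root its tree, and let $U_t$ be the union of the parts at $t$ and its descendants. Choose $t$ as far from the root as possible with $K_p\minor G[U_t]$. A model of $K_p$ that meets $U_t$ also meets~$V_t$, since otherwise it would lie in $U_{t'}$ for a child $t'$ of~$t$. As $(k-1)K_p\not\minor G-U_t$, it suffices to add $V_t$ to the set that induction provides for $G-U_t$.
\end{proof}

The substance of Theorem~\ref{thm:main} lies in the complementary case.

\begin{Theorem}[\cite{DKW}]\label{thm:bigtw}
Given $p$ and $k$, there is a number $w$ such that $kK_p\minor G$ whenever $G$ is $(k(p-3)+14p+14)$-connected and has tree-width at least~$w$.
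\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:bigtw}]
With $w$ as in Theorem~\ref{thm:bigtw}, put $f(p,k):=(k-1)w$. A graph as in Theorem~\ref{thm:main} has tree-width less than~$w$, so Lemma~\ref{lem:smalltw} applies to it.
\end{proof}

It remains to prove Theorem~\ref{thm:bigtw}. For $p\le3$ the graph $kK_p$ is planar, so it is a minor of every graph of large enough tree-width~\cite{RS5}. \emph{From now on we fix $p\ge4$ and $k\ge1$}, and all constants may depend on them. We put
$$d:=k(p-3).$$

\section{Tangles and rooted grids}\label{sec:tangles}

In this section we recall the matroid of a tangle and state the rooted grid theorem.

A \emph{separation} of $G=(V,E)$ is a pair $(A,B)$ of vertex sets with $G[A]\cup G[B]=G$. Its \emph{order} is $|A\cap B|$. A \emph{tangle of order $\theta$} is a set $\T$ of separations of order less than~$\theta$ such that
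\begin{itemize}
\item for every separation $(A,B)$ of order less than $\theta$, one of $(A,B)$ and $(B,A)$ lies in~$\T$;
\item $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for all $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\T$.
\end{itemize}
The axioms immediately give the following.
\begin{equation}\label{eq:mono}
\parbox{0.85\textwidth}{\em If $(A,B)\in\T$, then $\T$ contains every separation $(A',B')$ of order less than $\theta$ with $A'\subseteq A$ or $B'\supseteq B$.}
\end{equation}

We use three facts from~\cite{RS10}. First, every graph of tree-width at least $3\theta$ has a tangle of order~$\theta$. Second, if $Z\subseteq V$ and $|Z|<\theta$, then the separations $(A,B)$ of $G-Z$ with $(A\cup Z,B\cup Z)\in\T$ form a tangle $\T-Z$ of order $\theta-|Z|$ in $G-Z$. Third, define the \emph{rank} $r(S)$ of $S\subseteq V$ as the least order of a separation $(A,B)\in\T$ with $S\subseteq A$, or as $\theta$ if there is none. Then $r$ is the rank function of a matroid on~$V$, and $r(V)=\theta$. In particular $r$ is submodular: the increment $r(S\cup C)-r(S)$ cannot grow when $S$ is enlarged.

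A set $S$ is \emph{free} if $r(S)=|S|$. Its \emph{closure} $\cl(S)$ consists of the vertices $v$ with $r(S\cup\{v\})=r(S)$, and $S$ is a \emph{flat} if $\cl(S)=S$. We write $\partial S$ for the set of vertices in $S$ that have a neighbour outside~$S$. Thus a connected set that avoids $\partial S$ either lies in $S$ or is disjoint from it.

\begin{Lemma}\label{lem:flat}
Let $F$ be a flat of rank less than~$\theta$. Then $\partial F$ is free, $|\partial F|=r(F)$, and $(F,(V\setminus F)\cup\partial F)\in\T$.
\end{Lemma}

\begin{proof}
Choose $(A,B)\in\T$ of order $r(F)$ with $F\subseteq A$. Then $r(A)\le r(F)$, so $A=F$ and $\partial F\subseteq A\cap B$. By~\eqref{eq:mono} the separation in the statement lies in~$\T$, and hence $|\partial F|=r(F)$. The flat $F':=\cl(\partial F)$ satisfies $\partial F\subseteq F'\subseteq F$, so $\partial F\subseteq\partial F'$. Therefore $r(\partial F)=r(F')=|\partial F'|\ge|\partial F|$.
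\end{proof}

We number the rows of a grid from the top and its columns from the left. In the following statement, rows and columns are interchanged with respect to~\cite[1.2]{MSW}.

\begin{Theorem}[Marx, Seymour and Wollan]\label{thm:msw}
Let $1\le n\le g$, let $\T$ be a tangle in $G$ whose order is large enough in terms of $n$ and~$g$, and let $Y$ be a free set of $n$ vertices. Then $G$ contains a model of the $g\times g$ grid such that
\begin{itemize}
\item each of the first $n$ branch sets of the top row contains a vertex of~$Y$;
\item there is no $(A,B)\in\T$ of order less than $g$ for which $A$ contains all the branch sets of some column.
\end{itemize}
\end{Theorem}

The proof of Theorem~\ref{thm:bigtw} runs as follows. We try to attach many small $(p+1)$-linked subgraphs to a grid, by $2p$ edges each. This would give a $kK_p$ minor. If we fail, then after deleting a bounded set $Z$ every such subgraph has rank less than~$2p$. Next we try to attach many connected sets that have $d$ neighbours in~$Z$, by one edge each. This too would give a $kK_p$ minor. If we fail again, then some flat $F$ of bounded rank meets all such sets of small rank. But now the vertices outside $F$ have large degree even in $G-Z$, so we find another small linked subgraph there. Its rank is small, and the connectivity of $G$ forces a connected set around it to have $d$ neighbours in~$Z$. This set avoids~$F$, which is a contradiction.

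\section{Finding a small linked subgraph}\label{sec:switch}

Call a graph a \emph{switch} if it is $(2p+2)$-connected and has average degree at least $10(p+1)$. In this section we show what a switch can do, and that switches of bounded size are easy to find.

Thomas and Wollan~\cite{TW} proved that every $2\ell$-connected graph of average degree at least $10\ell$ is \emph{$\ell$-linked}: any $\ell$ disjoint pairs of vertices can be joined by disjoint paths. So switches are $(p+1)$-linked.

\begin{Lemma}\label{lem:switch}
Let $T_1,\dots,T_p$ be disjoint sets of one or two vertices in a switch. Then the switch has disjoint connected vertex sets $B_1\supseteq T_1,\dots,B_p\supseteq T_p$ such that $B_1$ is adjacent to~$B_2$.
\end{Lemma}

\begin{proof}
Enlarge the $T_i$ to disjoint pairs. As the minimum degree is at least $2p+2$, there are distinct vertices $x,y$ outside these pairs with neighbours in $T_1$ and~$T_2$, respectively. Link the pairs $T_1,\dots,T_p,\{x,y\}$, and add the last path to the first.
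\end{proof}

To find a switch we use two more results. By Mader's theorem~\cite{Mader}, in the form of \cite[Theorem~1.4.3]{Diestel}, a graph $H$ of average degree at least $4\ell>0$ has an $(\ell+1)$-connected subgraph $J$ with $\|J\|/|J|>\|H\|/|H|-\ell$. By the separator theorem of Alon, Seymour and Thomas~\cite{AST}, an $n$-vertex graph without a $K_h$ minor has a separation $(A,B)$ of order at most $h^{3/2}\sqrt n$ with $|A\setminus B|,|B\setminus A|\le 2n/3$.

\begin{Lemma}\label{lem:small}
There is an integer $s$ such that every graph $G$ of average degree at least $14p+14$ with $kK_p\not\minor G$ contains a switch with at most $s$ vertices.
\end{Lemma}

\begin{proof}
Put $h:=kp$, $\lambda:=7p+7$, $c:=7\lambda h^{3/2}$ and $s:=3c^2$. It suffices to find a non-empty subgraph $H$ with $|H|\le s$ and $\|H\|\ge(\lambda-1)|H|$. Mader's theorem with $\ell=2p+1$ then yields a switch in~$H$.

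If $|G|\le s$, take $H:=G$. Otherwise call a subgraph \emph{heavy} if it has $n\ge c^2$ vertices and at least $\lambda n-c\sqrt n$ edges. Then $G$ is heavy. Let $H$ be a heavy subgraph with the least number $n$ of vertices. Since $c\sqrt n\le n$, we only have to show that $n\le s$.

Suppose that $n>s$. As $K_h\not\minor H$, the separator theorem gives a separation $(A,B)$ of~$H$. Its order is less than $n/3$, so $c^2\le n/3\le|A|,|B|<n$. Neither $H[A]$ nor $H[B]$ is heavy, and hence
$$\|H\|<\lambda\bigl(n+h^{3/2}\sqrt n\bigr)-2c\sqrt{n/3}=\lambda n-\Bigl(\frac2{\sqrt3}-\frac17\Bigr)c\sqrt n<\lambda n-c\sqrt n,$$
a contradiction.
\end{proof}

\section{Attaching sets to a grid}\label{sec:attach}

Throughout this section $\T$ is a tangle of order $\theta$ in a graph $G=(V,E)$. We show that many sets from a given family can be attached to a grid, unless the deletion of a few vertices leaves only sets of small rank.

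\begin{Lemma}\label{lem:attach}
Let $S\subseteq V$ have rank $n\ge1$, and let $\theta$ be large enough in terms of~$n$. Then $G-S$ contains a model of the grid with $p$ rows and $n$ columns, and $S$ has a free subset $\{x_1,\dots,x_n\}$ of size~$n$, such that each $x_j$ has a neighbour in the $j$th branch set of the top row.
\end{Lemma}

\begin{proof}
Put $F:=\cl(S)$, and let $(F,B)\in\T$ be the separation of order $n$ from Lemma~\ref{lem:flat}. There are $n$ disjoint $S$--$\partial F$ paths in $G[F]$. Otherwise, by Menger's theorem, $G[F]$ has a separation $(A_1,A_2)$ of order less than $n$ with $S\subseteq A_1$ and $\partial F\subseteq A_2$. Then $(A_1,A_2\cup B)$ has the same order and lies in $\T$ by~\eqref{eq:mono}, contrary to $r(S)=n$.

Let $X$ be the set of first vertices of these paths. Each path starts in $\cl(X)$ and ends in a vertex with a neighbour outside $F\supseteq\cl(X)$, so it meets $\partial\cl(X)$. By Lemma~\ref{lem:flat} we have $r(X)\ge n$, so $X$ is free.

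Apply Theorem~\ref{thm:msw} to the free set $\partial F$, with $g=n+p$. For $j\le n$, the $j$th branch set of the top row contains exactly one vertex $y_j$ of~$\partial F$. The union of all the other branch sets is connected, avoids $\partial F$, and includes the last column. It is therefore disjoint from~$F$.

Our grid consists of rows $2,\dots,p+1$ of the first $n$ columns. The branch set containing $y_j$ contains a path from $y_j$ to a neighbour of the branch set below it. This path meets $\partial F$ only in~$y_j$ and leads to a neighbour of $V\setminus F$, so it has no other vertex in~$F$. Extend it backwards along the $S$--$\partial F$ path ending in~$y_j$. Let $x_j\in X$ be the first vertex of the resulting path, and add all its other vertices to the branch set below.
\end{proof}

We say that disjoint vertex sets $C_1,\dots,C_N$ are \emph{$q$-attached to a grid} if $G-\bigcup_i C_i$ contains a model of a grid with $p$ rows such that, once its branch sets are contracted, there is a matching between the top row and $\bigcup_i C_i$ with $q$ ends in each~$C_i$. These ends are the \emph{terminals} of~$C_i$. The \emph{position} of a terminal is the number of the column to which it is matched.

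\begin{Lemma}\label{lem:pack}
Let $N,q,s\ge1$, let $\theta$ be large enough in terms of these numbers, and let $\C$ be a family of vertex sets of rank at most~$s$. Then either some $N$ sets in $\C$ are $q$-attached to a grid, or there is a flat $F$ of rank at most $s^2N$ such that $r(F\cup C)<r(F)+q$ for every $C\in\C$ disjoint from~$F$.
\end{Lemma}

\begin{proof}
Suppose there is no such flat, and put $m:=sN$. Then we can choose $C_1,\dots,C_m\in\C$ in turn, so that each is disjoint from the closure of the union of its predecessors and raises its rank by at least~$q$. Their union $S$ satisfies $qm\le r(S)\le s^2N$. Apply Lemma~\ref{lem:attach} to~$S$. The free set it provides has at least $qm$ vertices, and at most $r(C_i)\le s$ of them lie in any one~$C_i$. Since $(N-1)s+(q-1)m<qm$, at least $N$ of the $C_i$ contain $q$ or more of them.
\end{proof}

The next lemma turns the second outcome into a statement about the sets $C$ themselves.

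\begin{Lemma}\label{lem:local}
Let $q\ge1$, and let $F$ be a flat with $2^qr(F)+q<\theta$. There is a set $Z\supseteq\partial F$ of at most $2^qr(F)$ vertices such that every $C\subseteq V\setminus Z$ with $r(F\cup C)<r(F)+q$ has rank less than $q$ in $\T-Z$.
\end{Lemma}

\begin{proof}
Define flats $F=F_0\subseteq\dots\subseteq F_q$ as follows. For each $y\in\partial F_i$ choose a neighbour $y'\notin F_i$, and let $F_{i+1}$ be the closure of $F_i\cup\{y':y\in\partial F_i\}$. By Lemma~\ref{lem:flat} we have $r(F_{i+1})\le2r(F_i)$, and $Z:=\partial F_0\cup\dots\cup\partial F_{q-1}$ has at most $2^qr(F)$ vertices.

Given $C$, put $\delta_i:=r(F_i\cup C)-r(F_i)$. By submodularity, $q>\delta_0\ge\dots\ge\delta_q\ge0$. So $\delta_{i+1}=\delta_i$ for some $i<q$. Put $A:=\cl(F_i\cup C)$. If $y'\in A$ for some $y\in\partial F_i$, then
$$\delta_{i+1}\le r(F_i\cup\{y'\}\cup C)-r(F_i\cup\{y'\})=\delta_i-1,$$
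which is not the case. Hence $\partial F_i\subseteq\partial A$, and Lemma~\ref{lem:flat} gives
$$|\partial A\setminus Z|\le|\partial A|-|\partial F_i|=\delta_i<q.$$
Let $(A,B)\in\T$ be the separation with $A\cap B=\partial A$. Then $(A\cup Z,B\cup Z)\in\T$ by~\eqref{eq:mono}. So $(A\setminus Z,B\setminus Z)$ is a separation in $\T-Z$ of order less than~$q$, with $C\subseteq A\setminus Z$.
\end{proof}

\section{Building the clique minors}\label{sec:build}

We now obtain a $kK_p$ minor from each of our two kinds of attached sets. In both proofs we contract the branch sets of the grid to single vertices. The first construction is the fan of~\cite{DKW}.

\begin{Lemma}\label{lem:fan}
Let $Z\subseteq V(G)$. Suppose that $2^{|Z|}kp$ connected sets, each with at least $d$ neighbours in~$Z$, are $1$-attached to a grid in $G-Z$. Then $kK_p\minor G$.
\end{Lemma}

\begin{proof}
Some $kp$ of the sets have the same neighbours in~$Z$. Order them by the positions of their terminals, and split them into $k$ groups of $p$ consecutive sets. Give each group its own $p-3$ of the common neighbours, and add one of these to each of its first $p-3$ sets. Each of those sets is now adjacent to all the others in its group.

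Let $a<b<c$ be the positions of the terminals of the remaining three sets. The first two rows of columns $a,\dots,c$ contain a cycle through the top vertices of columns $a$, $b$ and~$c$. Partition it into three paths, one through each of these vertices, and add each path to the corresponding set. Every group is now a model of~$K_p$, and these models are disjoint.
\end{proof}

\begin{Lemma}\label{lem:tracks}
There is an integer $N$ such that $kK_p\minor G$ whenever the vertex sets of $N$ switches in $G$ are $2p$-attached to a grid.
\end{Lemma}

\begin{proof}
Put $m:=k\binom p2$, and let $t_i^1<\dots<t_i^{2p}$ be the positions of the terminals of the $i$th switch. If $N$ is large enough, Ramsey's theorem lets us select switches $J_0,\dots,J_{m+1}$ such that the set $\{(a,b):t_i^a<t_j^b\}$ is the same for all $i<j$.

For fixed $a\le b$, the intervals $[t_i^a,t_i^b]$ then either meet pairwise, or are disjoint and appear in increasing or in decreasing order of~$i$. They are disjoint when $a=b$. Working from the left, partition $\{1,\dots,2p\}$ into \emph{blocks} $\{a,\dots,b\}$, each as long as possible subject to these intervals being disjoint. If $\{a,\dots,b\}$ is a block and $b<2p$, then
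$$t_j^b<t_i^{b+1}\qquad\text{for all }1\le i,j\le m.$$
Indeed, $t_j^b<t_\ell^a$ for $\ell=j-1$ or $\ell=j+1$, and $t_\ell^a\le t_i^{b+1}$ because $[t_\ell^a,t_\ell^{b+1}]$ meets $[t_i^a,t_i^{b+1}]$. So once we discard $J_0$ and~$J_{m+1}$, different blocks occupy disjoint intervals of columns.

A \emph{track} of the block $\{a,\dots,b\}$ is a pair $(u,v)$ with $a\le u\le v\le b$ and $u+v=a+b$. Its \emph{depth} is $u-a+1$, which is at most~$p$. Every index belongs to some track, so there are at least $p$ tracks altogether. We keep $p$ of them.

For a track $(u,v)$ of depth $c$ and $1\le i<m$, define a \emph{connector} from $J_i$ to $J_{i+1}$ as follows. If the block is increasing, start at the terminal in position~$t_i^v$, go down that column to row~$c$, along this row to column~$t_{i+1}^u$, and up to the terminal in that position. If the block is decreasing, interchange $u$ and~$v$. Connectors with the same block and the same $i$ are nested, the deeper one outside, and hence disjoint. Any other two connectors occupy disjoint intervals of columns, unless they belong to the same track $(u,u)$ and to consecutive values of~$i$.

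Split $\{1,\dots,m\}$ into $k$ intervals of length $\binom p2$. Within each interval~$I$, assign the $\binom p2$ pairs of tracks to distinct indices $i\in I$. By Lemma~\ref{lem:switch}, $J_i$ contains $p$ disjoint connected sets, one for each track $(u,v)$ and containing the terminals in positions $t_i^u$ and~$t_i^v$, such that the sets of the pair assigned to $i$ are adjacent. For each track, take the union of its sets in the $J_i$ with $i\in I$ and its connectors between these switches. These $p$ unions form a model of~$K_p$, and the models for different intervals $I$ are disjoint.
\end{proof}

\section{Proof of Theorem~\ref{thm:bigtw}}\label{sec:final}

Take $s$ from Lemma~\ref{lem:small} and $N$ from Lemma~\ref{lem:tracks}, and call a switch \emph{small} if it has at most $s$ vertices. Put
$$z:=4^ps^2N,\qquad M:=2^zkp,\qquad y:=4p^2M.$$
Choose $\theta>z+(14p+15)y$ so that $\theta-z$ is large enough for Lemma~\ref{lem:pack} with either of the parameter triples $(N,2p,s)$ and $(M,1,2p)$. Let $w:=3\theta$.

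Suppose that $G$ is $(d+14p+14)$-connected, has tree-width at least~$w$, and has no $kK_p$ minor. Let $\T$ be a tangle of order $\theta$ in~$G$.

Apply Lemma~\ref{lem:pack}, with parameters $(N,2p,s)$, to the vertex sets of the small switches in~$G$. Lemma~\ref{lem:tracks} excludes the first outcome, so we obtain a flat $F_0$ of rank at most~$s^2N$. Let $Z\supseteq\partial F_0$ be the set that Lemma~\ref{lem:local} provides for $F_0$ and $q=2p$. Then $|Z|\le z$. Put $G':=G-Z$. A small switch $J$ in $G'$ is connected and avoids $\partial F_0$, so it lies in $F_0$ or is disjoint from it. In both cases $r(F_0\cup V(J))<r(F_0)+2p$. By the choice of~$Z$,
\begin{equation}\label{eq:switch}
\text{\em every small switch in $G'$ has rank less than $2p$ in $\T-Z$.}
\end{equation}

From here on, ranks, closures and the operator $\partial$ refer to $G'$ and $\T-Z$. Call a connected vertex set of $G'$ a \emph{core} if it has rank at most $2p$ and at least $d$ neighbours in~$Z$. Apply Lemma~\ref{lem:pack} in $G'$ to the cores, with parameters $(M,1,2p)$. This time Lemma~\ref{lem:fan} excludes the first outcome. So there is a flat $F$ of rank at most $y$ whose rank is not raised by any core disjoint from it. As $F$ is a flat, this means that
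\begin{equation}\label{eq:core}
\text{\em every core meets $F$.}
\end{equation}

Let $R:=V(G')\setminus F$. Since $V(G')$ has rank at least $\theta-z$, we have
$$|R|\ge\theta-z-y>(14p+14)y\ge(14p+14)\,|\partial F|.$$
By~\eqref{eq:core}, no single vertex of $R$ forms a core. Every vertex of $R$ thus has at most $d-1$ neighbours in~$Z$, and hence at least $14p+15$ in $R\cup\partial F$. The average degree of $G[R\cup\partial F]$ is therefore at least
$$\frac{(14p+15)\,|R|}{|R|+|\partial F|}\ge14p+14.$$
By Lemma~\ref{lem:small}, this graph contains a small switch~$J$.

Put $A:=\cl(V(J))$. By~\eqref{eq:switch} and Lemma~\ref{lem:flat} we have $|\partial A|=r(A)<2p$. Since $\partial F$ is free, we also have $|A\cap\partial F|\le r(A)<2p$. So
$$U:=\partial A\cup(A\cap\partial F)$$
has fewer than $4p$ vertices. A switch has more than $10p$ vertices, so $J$ has a vertex $v\notin U$. Note that $v\in A\cap R$. Let $C$ be the vertex set of the component of $G'-U$ that contains~$v$. As $C$ avoids $\partial A$, it lies in~$A$ and has rank less than~$2p$. It then avoids $\partial F$ as well, so it lies in~$R$.

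The neighbours of $C$ in $G$ all lie in $U\cup Z$, and they separate $C$ from the non-empty set $V(G')\setminus A$. By the connectivity of $G$ there are at least $d+14p+14$ of them, so at least $d$ of them lie in~$Z$. Thus $C$ is a core disjoint from~$F$, contrary to~\eqref{eq:core}. This completes the proof of Theorem~\ref{thm:bigtw}, and with it that of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{BKMM} T.~B\"ohme, K.~Kawarabayashi, J.~Maharry and B.~Mohar, Linear connectivity forces large complete bipartite minors, \emph{J. Combin. Theory Ser.~B} 99 (2009), 557--582.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{DKMW} R.~Diestel, K.~Kawarabayashi, T.~M\"uller and P.~Wollan, On the excluded minor structure theorem for graphs of large tree-width, \emph{J. Combin. Theory Ser.~B} 102 (2012), 1189--1210.

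\bibitem{DKW} R.~Diestel, K.~Kawarabayashi and P.~Wollan, The Erd\H{o}s-P\'osa property for clique minors in highly connected graphs, \emph{J. Combin. Theory Ser.~B} 102 (2012), 454--469; arXiv:1003.3915.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{Erg} C.~Erginsoy, Large seven-connected graphs with no $K_7$ minor are two-apex, arXiv:2612.07532 (2026).

\bibitem{LiptonTarjan} R.~J.~Lipton and R.~E.~Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980), 615--627.

\bibitem{LT} C.-H.~Liu and R.~Thomas, Excluding subdivisions of bounded degree graphs, \emph{J. Combin. Theory Ser.~B} 134 (2019), 1--35.

\bibitem{Mader} W.~Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

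\bibitem{MSW} D.~Marx, P.~Seymour and P.~Wollan, Rooted grid minors, \emph{J. Combin. Theory Ser.~B} 122 (2017), 428--437; arXiv:1307.8138.

\bibitem{MW} D.~Marx and P.~Wollan, Immersions in highly edge connected graphs, \emph{SIAM J. Discrete Math.} 28 (2014), 503--520.

\bibitem{NPS} S.~Norin, L.~Postle and Z.-X.~Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, \emph{Adv. Math.} 422 (2023), 109020.

\bibitem{RS5} N.~Robertson and P.~D.~Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser.~B} 41 (1986), 92--114.

\bibitem{RS10} N.~Robertson and P.~D.~Seymour, Graph minors. X. Obstructions to tree-decomposition, \emph{J. Combin. Theory Ser.~B} 52 (1991), 153--190.

\bibitem{RS17} N.~Robertson and P.~D.~Seymour, Graph minors. XVII. Taming a vortex, \emph{J. Combin. Theory Ser.~B} 77 (1999), 162--210.

\bibitem{RS23} N.~Robertson and P.~D.~Seymour, Graph minors. XXIII. Nash-Williams' immersion conjecture, \emph{J. Combin. Theory Ser.~B} 100 (2010), 181--205.

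\bibitem{TW} R.~Thomas and P.~Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

\end{thebibliography}

\end{document}
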